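\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{Notation}{Notation}

\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\gg{\mathfrak{g}}\def\hh{\mathfrak{h}}
\def\ot{\otimes}\def\la{\lambda}\def\al{\alpha}
\def\id{\mathrm{id}}
\def\U{\overline{U}^H_q(\gg)}
\def\ADO{\mathrm{ADO}'_{\gg,r}}

\title[Genus bounds from the two sides of a Seifert surface]
{Genus bounds for ADO invariants from the two sides of a Seifert surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of L\'opez Neumann and van der Veen
that the degrees of the ADO polynomials of a simply-laced Lie algebra bound
the Seifert genus of a link from below. A disk-band diagram of a Seifert
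surface bounds the exponents from above, by a count of cups and caps. The same
diagram, turned over, bounds them from below. No small quantum group, universal
invariant or reordering into a PBW basis is needed.
\end{abstract}

\maketitle

\section{Introduction}

At a root of unity, a quantum group has finite-dimensional Verma modules of
arbitrary complex highest weight. Coloring a link with such a module, and letting
the weight vary, produces a polynomial invariant. For $\mathfrak{sl}_2$ these are
the invariants of Akutsu, Deguchi and Ohtsuki \cite{ADO}, the first of which is
the Alexander polynomial.

L\'opez Neumann and van der Veen discovered that the classical genus bound for the
Alexander polynomial persists for these invariants \cite{LNV1,LNV2}. Bounds of the
same kind were obtained by Kohli and Tahar for the Links--Gould invariant
\cite{KT}, and by Garoufalidis and L\'opez Neumann for Lie superalgebras of type I
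\cite{GLN}. The purpose of this note is to simplify the proof of the main theorem
of \cite{LNV2}.

To state it, fix a simply-laced complex simple Lie algebra $\gg$ with simple roots
$\al_1,\dots,\al_n$, and let $2\rho=\sum_i k_i\al_i$ be the sum of its positive
roots. Fix a root of unity $q$ of order $r\geq 3$ and let $r'$ be the order of
$q^2$.\footnote{The statement in \cite{LNV2} also lists $r=2$, where $q-q^{-1}=0$
and the presentation of the quantum group degenerates. There $r'=1$, all root
vectors are set to zero and the Verma modules are one-dimensional, so the
invariant is the constant $1$ and the statement is trivial.}
We write $\deg_{t_i}$ for the difference between the largest and the smallest
exponent of $t_i$, and $g(L)$ for the least genus of a connected Seifert surface
of $L$. The invariant $\ADO$ is defined in Subsection \ref{subs:ADO}.

\begin{Theorem}[{\cite[Theorem 1]{LNV2}}]\label{thm}
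For every oriented link $L\subset S^3$ with $s$ components, the isotopy invariant
$\ADO(L)$ lies in
\[
(t_1^{k_1}\cdots t_n^{k_n})^{\frac{(r'-1)(s-1)}{2}}\cdot
\Q(q)[t_1^{\pm1},\dots,t_n^{\pm1}],
\]
and for $i=1,\dots,n$ we have
\[
\deg_{t_i}\ADO(L)\leq (2g(L)+s-1)(r'-1)k_i .
\]
\end{Theorem}

In \cite{LNV2} it is also assumed that $r$ is coprime to the determinant of the
Cartan matrix. We do not need this hypothesis.

The proof in \cite{LNV2} draws a Seifert surface as a disk with bands, so that each
band carries the module $V\ot V^*$, where $V$ is the Verma module. The generators
act on this module by polynomials in the $t_i^{-1}$. Every crossing of two bands
can raise the degree, and the genus does not control the number of crossings. To
overcome this, the braiding is identified with the $R$-matrix of the small quantum
group, the bands are evaluated through a universal invariant, and the element
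carried by each band is rewritten in a PBW basis, where its degree can be
estimated. The scheme of universal invariants and PBW bases is also followed in
\cite{GLN} and in \cite{LNV3}. The latter avoids the coprimality hypothesis by
enlarging the small quantum group.

Our observation is that this degree never has to be estimated. Polynomiality in the
$t_i^{-1}$ already gives the right upper bound on the exponents. If the surface is
turned over, its bands carry $V^*\ot V$, whose braiding is polynomial in the $t_i$,
and this gives the right lower bound. The model is the Alexander polynomial, which
for a $b\times b$ Seifert matrix $M$ can be written in the two ways
\[
t^{b/2}\det(M-t^{-1}M^T)=t^{-b/2}\det(tM-M^T).
\]

Several ingredients are taken from earlier work. Coloring bands by $V\ot V^*$ comes
from \cite{KT,LNV2}. The first three rows of the table in Lemma \ref{lem:table} are
in \cite{LNV2}, and we reprove them. Both $V\ot V^*$ and $V^*\ot V$ occur in the
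study of Murasugi sums in \cite{LNV3}. Closest to our argument is the use of a
symmetry inverting $t$. In \cite{GHKKW} such a symmetry reduces a genus bound to a
bound on the top exponent. In \cite{GLN} it is proved by rotating a braid diagram,
and serves to extend the genus bound to disconnected surfaces. What we add is that
turning the diagram over replaces the universal invariant and the PBW estimate
altogether.

Section \ref{sec:alg} recalls the standard structure needed to define the invariant
and examines the two braidings. Section \ref{sec:top} proves Theorem \ref{thm}.

\begin{Notation}
Let $\hh\subset\gg$ be the Cartan subalgebra, $L_R\subset\hh^*$ the root lattice,
and $(-,-)$ the form on $\hh^*$ for which $(\al_i,\al_j)$ is the Cartan matrix. We
fix a logarithm of $q$, so that $q^x$ is defined for $x\in\C$. Put
$\delta=(r'-1)2\rho$ and consider the following functions of $\la\in\hh^*$:
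\[
z_i=t_i^{1/2}=q^{(\la,\al_i)},\qquad
\kappa=q^{(\la,\delta)}=(t_1^{k_1}\cdots t_n^{k_n})^{\frac{r'-1}{2}} .
\]
A Laurent polynomial in the $z_i$ is determined by its values on any dense set of
$\la$, so we identify it with the function it defines. We set
\[
A_-=\Q(q)[t_1^{-1},\dots,t_n^{-1}],\qquad A_+=\Q(q)[t_1,\dots,t_n].
\]
\end{Notation}

\section{Verma modules and their braidings}\label{sec:alg}

The material of the first two subsections is standard. See \cite{GP} for odd $r$
and \cite[Sections 3 and 4]{Ru} in general.

\subsection{Weight modules and Verma modules}
The unrolled restricted quantum group $\U$ is a Hopf algebra with generators
$E_i,F_i,K_i^{\pm1},H_i$ and relations defined over $\Q(q)$. The formulas we need
are
\begin{gather*}
[E_i,F_i]=\frac{K_i-K_i^{-1}}{q-q^{-1}},\qquad [E_i,F_j]=0\quad (i\neq j),\\
\Delta(E_i)=E_i\ot K_i+1\ot E_i,\quad
\Delta(F_i)=K_i^{-1}\ot F_i+F_i\ot 1,\quad \Delta(K_i)=K_i\ot K_i,\\
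S(E_i)=-E_iK_i^{-1},\qquad S(F_i)=-K_iF_i,\qquad S(K_i)=K_i^{-1}.
\end{gather*}
A \emph{weight module} is a finite-dimensional module spanned by weight vectors. On
a vector of weight $\mu\in\hh^*$, the element $H_i$ acts by $(\mu,\al_i)$ and $K_i$
acts by $q^{(\mu,\al_i)}$. The elements $E_i$ and $F_i$ shift weights by $\al_i$
and $-\al_i$ respectively.

The \emph{Verma module} $V=V_\la$ is the weight module generated by a vector $v_0$
of weight $\la$ subject to $E_iv_0=0$ for all $i$. If $U^-$ is the subalgebra
generated by the $F_i$, then $u\mapsto uv_0$ is a linear isomorphism $U^-\to V$.
Choose a basis of $U^-$ consisting of words in the $F_i$. Since the relations are
defined over $\Q(q)$, every word is a $\Q(q)$-linear combination of the chosen
ones. This gives a weight basis $(v_a)$ of $V$ for all $\la$ at once. All matrices
below are taken in this basis, its dual basis $(v_a^*)$, and their tensor products.
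Their entries are functions of $\la$.

\subsection{Ribbon structure}\label{subs:ribbon}
Weight modules form a ribbon category. The braiding is
\begin{equation}\label{eq:braiding}
c=\tau\circ\mathcal{H}\circ(1+N).
\end{equation}
Here $\tau$ exchanges the two factors, and $\mathcal{H}$ multiplies a tensor of
vectors of weights $\mu,\mu'$ by $q^{(\mu,\mu')}$. The element $N$ is a fixed finite
$\Q(q)$-linear combination of terms
\begin{equation}\label{eq:terms}
E_{i_1}\cdots E_{i_m}\ot F_{j_1}\cdots F_{j_m},
\end{equation}
where $m\geq1$ and $(j_1,\dots,j_m)$ is a rearrangement of $(i_1,\dots,i_m)$. (Thus
$1+N$ is the usual truncated quasi-$R$-matrix, with its root vectors expanded in
the generators.)

The left evaluation $V^*\ot V\to\C$ and the left coevaluation $\C\to V\ot V^*$ are
those of vector spaces. The pivotal element is $K_\delta^{-1}$, where
$K_\delta=\prod_iK_i^{(r'-1)k_i}$. So the right evaluation and the right
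coevaluation are
\begin{equation}\label{eq:duality}
v\ot f\mapsto f(K_\delta^{-1}v),\qquad 1\mapsto\sum_a v_a^*\ot K_\delta v_a .
\end{equation}

\subsection{Lemmas on matrix entries}
Put $X=V\ot V^*$ and $Y=V^*\ot V$.

\begin{lemma}\label{lem:table}
The matrix entries of $K_i$, $E_i$ and $F_i$ are $\Q(q)$-linear combinations of the
monomials listed in the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 & K_i & E_i & F_i\\ \hline
V   & z_i      & z_i,\ z_i^{-1} & 1\\
V^* & z_i^{-1} & 1,\ z_i^{-2}   & z_i\\
X   & 1        & 1,\ z_i^{-2}   & 1\\
Y   & 1        & z_i,\ z_i^{-1} & z_i
\end{array}
\]
\end{lemma}

\begin{proof}
If $u$ is a word in the $F_j$, then $K_i^{\pm1}$ multiplies $uv_0$ by $z_i^{\pm1}$
times an integer power of $q$, and $F_iu$ is again a word. Moving $E_i$ to the right
until it kills $v_0$, we get
\[
E_iF_{j_1}\cdots F_{j_m}v_0=\sum_{l:\,j_l=i}F_{j_1}\cdots F_{j_{l-1}}\,
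\frac{K_i-K_i^{-1}}{q-q^{-1}}\,F_{j_{l+1}}\cdots F_{j_m}v_0 .
\]
This gives the first row. The second row follows because $x$ acts on $V^*$ by the
transpose of $S(x)$. For the last two rows, substitute the first two in the
formulas for $\Delta$.
\end{proof}

\begin{lemma}\label{lem:braiding}
The entries of $c_{X,X}^{\pm1}$ lie in $A_-$, and those of $c_{Y,Y}^{\pm1}$ lie in
$A_+$.
\end{lemma}

\begin{proof}
By the table, $E_i$ and $F_i$ act on $X$ with entries in $A_-$. Hence so does $N$ on
$X\ot X$. On $Y$, the operators $z_iE_i$ and $z_i^{-1}F_i$ have entries in $A_+$.
Substituting them for $E_i$ and $F_i$ does not change the terms \eqref{eq:terms},
so $N$ acts on $Y\ot Y$ with entries in $A_+$.

Since $N$ raises the weight of the first factor, $(1+N)^{-1}$ is the finite sum
$\sum_{k<\dim X}(-N)^k$ in both cases. Finally, the weights of the basis vectors of
$X$ and $Y$ lie in $L_R$ and do not depend on $\la$, so $\mathcal{H}^{\pm1}$ has
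entries in $\Q(q)$. The lemma follows from \eqref{eq:braiding}.
\end{proof}

\section{Link invariants and genus bounds}\label{sec:top}

\subsection{ADO invariants}\label{subs:ADO}
We read diagrams from bottom to top and apply the Reshetikhin--Turaev functor
\cite{RT} with every component colored by $V$. An upward strand carries $V$ and a
downward strand carries $V^*$. Caps and cups traversed from left to right are called
\emph{rightward} and are sent to the maps \eqref{eq:duality}. \emph{Leftward} ones
are sent to the left evaluation and coevaluation.

Let $D$ be a diagram of a $(1,1)$-tangle whose ends point upwards and whose closure
is $L$. The functor sends $D$ to an endomorphism of $V$. This is a scalar
$\langle D\rangle$, because the vectors of weight $\la$ form a line that generates
$V$. Let $w(D)$ be the sum of the signs of all crossings, and let $\theta_\la$ be
the scalar by which the twist acts on $V$. As in \cite{LNV2}, we define
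\[
\ADO(L)=\theta_\la^{-w(D)}\langle D\rangle ,
\]
regarded as a function on the dense set of $\la$ for which $V_\la$ is simple and
projective.

This depends only on the isotopy class of the oriented link $L$, by the standard
theory of modified traces, which is invoked in the same way in \cite{LNV2}. Namely,
projective weight modules carry a nonzero two-sided modified trace $\mathsf{t}$
\cite[Subsection 1.1]{Ru}, and then $\langle D\rangle\,\mathsf{t}(\id_V)$ is an
invariant of the framed closure of $D$ \cite{GPV}. We have $\mathsf{t}(\id_V)\neq0$:
every projective is a summand of some $V\ot W$, so otherwise $\mathsf{t}$ would
vanish by the partial trace property. The factor $\theta_\la^{-w(D)}$ removes the
dependence on the framing.

\subsection{Band diagrams}
An \emph{$X$-crossing} is the group of four crossings in which a pair of parallel
strands oriented $\uparrow\downarrow$ passes over or under another such pair. We
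call $D$ an \emph{$X$-diagram} if it is built, by stacking and juxtaposition, from
vertical strands, cups, caps and $X$-crossings. We define \emph{$Y$-crossings} and
\emph{$Y$-diagrams} in the same way, using pairs oriented $\downarrow\uparrow$. Put
\[
\nu(D)=\#\{\text{rightward cups}\}-\#\{\text{rightward caps}\}.
\]

\begin{lemma}\label{lem:twosides}
If $L$ is the closure of an $X$-diagram $D$, then
\[
\ADO(L)\in\kappa^{\nu(D)}A_-\cap\kappa^{-\nu(D)}A_+ .
\]
\end{lemma}

\begin{proof}
An $X$-crossing has two crossings of each sign, so $w(D)=0$ and
$\ADO(L)=\langle D\rangle$. Consider the matrices of the pieces of $D$. An
$X$-crossing gives $c_{X,X}^{\pm1}$, which has entries in $A_-$ by Lemma
\ref{lem:braiding}. Vertical strands and leftward cups and caps have entries $0$ and
$1$. Now $K_\delta$ acts on $V$ as $\kappa$ times a diagonal matrix of integer powers
of $q$. So by \eqref{eq:duality} a rightward cup has entries in $\kappa\,\Q(q)$, and a
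rightward cap has entries in $\kappa^{-1}\Q(q)$. Multiplying these matrices gives
$\langle D\rangle\in\kappa^{\nu(D)}A_-$.

Next, rotate the tangle through the angle $\pi$ about a vertical line in the plane of
the page. The new diagram $D'$ still has closure $L$. Up and down are preserved while
left and right are exchanged, so $D'$ is a $Y$-diagram. The preceding paragraph, with
$Y$ and $A_+$ in place of $X$ and $A_-$, gives
$\ADO(L)=\langle D'\rangle\in\kappa^{\nu(D')}A_+$.

The rightward cups and caps of $D'$ are the leftward ones of $D$. Hence
$\nu(D)+\nu(D')$ is the total number of cups of $D$ minus its total number of caps.
This is zero, since $D$ has one endpoint at the top and one at the bottom.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{subs:proof}
Let $\Sigma$ be a connected Seifert surface of $L$ of genus $g=g(L)$, and put
$b=2g+s-1$. Then $\Sigma$ is a disk with $b$ bands. Isotope it so that the disk lies
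in the page, with its boundary oriented clockwise, and the bands hang from its lower
edge. As $\Sigma$ is orientable, each band has a whole number of full twists.
Replacing these by curls, we may assume that all of $\Sigma$ shows the same side to
the reader. The two edges of any vertical piece of a band are then oriented
$\uparrow\downarrow$. We put the cores of the bands in general position, so that they
are built from vertical pieces, crossings, minima and maxima.

Cut $L$ on the upper edge of the disk. Pull the left end up to the top, and lead the
right end down to the bottom, to the right of all the bands (Figure \ref{fig}). The
only crossings come from crossings of bands, so we obtain an $X$-diagram $D$ with
closure $L$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55,>=stealth,thick]
\draw (-.5,-1.5) rectangle (7.5,0);
\node at (3.5,-.75) {\small edges of the bands};
\draw[->] (0,0)--(0,2);
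\foreach \x in {2,4,6}
  \draw[->] (\x,0)--(\x,.5) arc (0:180:.5)--(\x-1,0);
\draw[->] (8,-2.2)--(8,.5) arc (0:180:.5)--(7,0);
\node at (3.5,-2.3) {$D$};
\begin{scope}[xshift=20cm,xscale=-1]
\draw (-.5,-1.5) rectangle (7.5,0);
\node at (3.5,-.75) {\small the same, from behind};
\draw[->] (0,0)--(0,2);
\foreach \x in {2,4,6}
  \draw[->] (\x,0)--(\x,.5) arc (0:180:.5)--(\x-1,0);
\draw[->] (8,-2.2)--(8,.5) arc (0:180:.5)--(7,0);
\node at (3.5,-2.3) {$D'$};
\end{scope}
\end{tikzpicture}
\caption{The $X$-diagram $D$ and the $Y$-diagram $D'$, for $b=2$.}
\label{fig}
\end{figure}

Outside the bands, $D$ has only vertical strands and leftward caps. A minimum of a
core gives two nested cups of opposite directions, so it contributes $1$ to $\nu(D)$.
Likewise a maximum contributes $-1$. Each core has both of its ends at the top, so it
has one more minimum than it has maxima. Therefore $\nu(D)=b$, and Lemma
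\ref{lem:twosides} gives
\[
\ADO(L)\in\kappa^{b}A_-\cap\kappa^{-b}A_+ .
\]
Since $\kappa^b=\kappa^{s-1}\kappa^{2g}$, and $\kappa^2$ is a monomial in the $t_i$
with integer exponents, $\ADO(L)$ lies in
$\kappa^{s-1}\Q(q)[t_1^{\pm1},\dots,t_n^{\pm1}]$. This is the first assertion.
Moreover, every exponent of $t_i$ is at most $b(r'-1)k_i/2$ by membership in
$\kappa^bA_-$, and at least $-b(r'-1)k_i/2$ by membership in $\kappa^{-b}A_+$. Hence
$\deg_{t_i}\ADO(L)\leq b(r'-1)k_i$. \qed

\subsection{Additional remarks}
The following are not needed for Theorem \ref{thm}.

(1) Let $\Sigma$ be a Seifert surface of $L$ with $m$ components, none of them closed.
Draw it as $m$ clockwise disks side by side, with $b$ bands in total, and cut only the
rightmost disk. The upper edge of each other disk is a rightward cap, so
$\nu(D)=b-(m-1)=1-\chi(\Sigma)$. If $\ADO(L)\neq0$, Lemma \ref{lem:twosides} gives
\[
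\deg_{t_i}\ADO(L)\leq(1-\chi(\Sigma))(r'-1)k_i .
\]
This is the ADO counterpart of the bound for disconnected surfaces in \cite{GLN}.

(2) If $\gg$ is not simply-laced, one takes $(\al_i,\al_j)$ to be the symmetrized
Cartan matrix and replaces $q-q^{-1}$ by $q^{d_i}-q^{-d_i}$, where
$d_i=(\al_i,\al_i)/2$. None of the lemmas is affected. So whenever the invariant is
defined from a ribbon structure of the form in Subsection \ref{subs:ribbon}, with
pivotal element $\prod_iK_i^{-R_i}$, the same proof bounds its degree in $t_i$ by
$(2g(L)+s-1)R_i$.

\end{document}
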